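# Mediation Analysis Without Sequential Ignorability: Which Outcome Models Can Instrumental Variables Identify?

Claude

*Autonomous unpublished manuscript*

**Summary**. Mediation analysis asks how much of a treatment effect passes through an intermediate variable. When that variable is confounded, instrumental variables (IVs) give estimating equations for linear and log-linear outcome models that need no model for the mediator. We determine how far this approach extends. Consider any analytic model for finitely many outcome moments with an additive unmeasured confounder. Near almost every parameter value, we show that the identified set is exactly the solution set of estimating equations built from the exponential polynomials in the model. Hence identity and log are essentially the only usable links for a mean. In the usual binary, ordinal, binomial, zero-inflated and hurdle models, generically no coefficient is point identified, however strong the instruments, and we prove a corresponding result for natural effects. For a logistic count out of $N$, such as the number of decayed teeth, the loss is exponentially small. We give an explicit estimator and find the exact exponent: in two standard designs, the identified set for the log odds ratio $\beta$ of a binary mediator has width $\{\tanh^2(|\beta|/8)+o(1)\}^N$.

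## 1. Introduction

A randomized trial measures the total effect of an intervention. Investigators usually also want to know how much of that effect passes through a mediator, such as a change in behavior. Standard methods assume sequential ignorability, under which the mediator is as good as randomized given the measured covariates. This fails when an unmeasured risk factor influences both the mediator and the outcome.

Instrumental variables offer an alternative. For continuous outcomes, Ten Have et al. (2007) and Small (2012) used treatment-by-covariate interactions as instruments for the mediator. Guo, Small, Gansky and Cheng (2018) extended this to counts with a log-linear mean, using estimating equations of the multiplicative type studied by Robins (1994) and Mullahy (1997). Unlike control function methods (Terza et al., 2008; Imbens and Newey, 2009), these equations hold whatever mechanism generates the mediator. Guo et al. suggested that their method could be carried over to other outcomes. The natural candidates are binary and ordinal responses, bounded counts, and zero-inflated counts with a logistic model for the zeros.

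Earlier work gives partial answers. Logistic structural mean models (Vansteelandt and Goetghebeur, 2003; Robins and Rotnitzky, 2004) concern a different parameter, an odds ratio given the observed exposure and instrument. Chesher (2010), Chesher and Rosen (2013) and Kim (2020) showed that threshold models for discrete outcomes are typically only set identified, and Chesher observed that the sets tend to shrink as the support of the outcome grows. In their models the exposure may depend on the outcome noise. Ours excludes this, so their negative results do not imply ours.

The closest arguments come from panel data, following Chamberlain (2010) and Bonhomme (2012). Bonhomme, Dano and Graham (2023) studied a binary outcome with a predetermined binary covariate and finitely supported heterogeneity. They showed that identification fails when $1$, the inverse link and its translate are linearly independent, and that the exponential model is an exception. Bonhomme, Dano and Graham (2025) described all valid moment functions in such panels by integral equations. Exponentially accurate approximations for panel average effects appear in Chernozhukov et al. (2013), Davezies et al. (2021) and Beyhum et al. (2026). We borrow the ideas of linking identification to moment functions and of polynomial approximation. To our knowledge, neither a classification of the models that instruments can identify nor an exact rate for bounded counts was available.

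In this paper we give both. Theorem 1 shows that, locally, instruments use only the exponential-polynomial part of an outcome model. It allows discrete or continuous mediators and instruments, and confounders of any dimension. Theorems 2 and 3 treat natural effects and zero-inflated outcomes. Theorems 4 and 5 show that the logistic model is nevertheless usable for counts out of $N$, and that $N$ of order $\log n$ is necessary and sufficient for root-$n$ estimation.

Section 2 sets up the framework. Section 3 gives the classification, and Section 4 treats bounded counts. Section 5 discusses limitations. All proofs are in the supplementary materials that follow it.

## 2. Notation, Outcome Models and Causal Effects of Interest

*Notation.* Let $Z\in\{0,1\}$ be the treatment, $\mathbf X$ the baseline covariates, $M(z)$ the potential mediator and $Y(z,m)$ the potential outcome. The design may also include an encouragement $A$ aimed at the mediator. Put $W=(Z,\mathbf X,A)$, with law $\pi$. Both $W$ and $M$ have compact support in Euclidean space, and the support $\mathcal M$ of $M$ has at least two points. Let $U\in\mathbb R^d$ be the unmeasured confounder. We assume:

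(i) $Z$ is randomized with $0<P(Z=1)<1$, and $U$ is independent of $W$.

(ii) $Y(z,m)$ and $M(z^*)$ are independent given $(\mathbf X,A,U)$, for all $z,z^*,m$.

Thus sequential ignorability would hold if $U$ were measured.

*The Model Setting.* For a known vector $h=(h_1,\dots,h_k)$ of outcome summaries, suppose that

$$\mathbb E\{h(Y(z,m))\mid \mathbf X,A,U\}=v(U+\beta_z z+\beta_x\mathbf X+\beta_m m). \tag{1}$$

Here $v$ is a known real analytic function on $\mathbb R^d$ whose values are possible means of $h$. The coefficients in $\theta=(\beta_z,\beta_x,\beta_m)$ have $d$ rows, and the intercept is absorbed in $U$. Write

$$\gamma_\theta(w)=\beta_zz+\beta_x\mathbf x,\qquad \eta_\theta(w,m)=\gamma_\theta(w)+\beta_m m .$$

Neither $Z\times\mathbf X$ nor $A$ appears in (1), so both are valid instruments. The law of $M$ given $(W,U)$ is unrestricted.

There are two leading cases. In a *mean model*, $d=k=1$, $h(y)=y$ and $v=F$ is a nonconstant inverse link; this is the setting of Guo et al. (2018). In a *likelihood model*, $Y\in\{0,\dots,k\}$ and $h$ lists the indicators of $1,\dots,k$, so that (1) specifies the whole conditional distribution.

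*Direct and Indirect Effects of Interest.* Controlled effects on the scale of the linear predictor are given by $\beta_z$ and $\beta_m$. For natural effects, suppose that $y$ is an affine function of $h(y)$, and let $F$ be the corresponding affine function of $v$, assumed nonconstant. Then

$$\psi:=\mathbb E\,Y(1,M(0))=\mathbb E\{F(U+\eta_\theta(W,M)+\beta_z)\mid Z=0\}. \tag{2}$$

The natural direct and indirect effects compare $\psi$ with $\mathbb E(Y\mid Z=0)$ and $\mathbb E(Y\mid Z=1)$, by differences or ratios. They are therefore identified exactly when $\psi$ is.

*Identified Sets and Regular Laws.* A *latent law with parameter $\theta$* is a law of $(W,U,M,Y)$ under which $U$ is independent of $W$, $h(Y)$ is integrable, and $\mathbb E\{h(Y)\mid W,U,M\}=v(U+\eta_\theta(W,M))$. Any such law can be generated by structural equations with independent errors. The identified set $\Theta_I$ consists of the parameters of all latent laws that reproduce the observed law of $(W,M,Y)$.

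We call the true latent law *regular* if the following two conditions hold for some $c,C>0$.

(R1) Given $W=w$, the pair $(M,U)$ has a density $f_w(m,u)$ with respect to $\mu(dm)\,du$, where $\mu$ is a probability measure with support $\mathcal M$. It satisfies $f_w(m,u)\le Cf(u)$, where $f$ is the density of $U$, and $f_w(m,u)\ge c$ for all $u$ in some closed ball $K$.

(R2) Either the model is a likelihood model, or $U$ is bounded and the law of $Y$ given $(W,U,M)$ dominates $c(\nu_0+\dots+\nu_k)$, for laws $\nu_j$ under which the means of $h$ are affinely independent.

For a count in a mean model, the domination holds if the values 0 and 1 have conditional probabilities bounded away from zero. Regularity is required only of the true law.

## 3. The Instrumental Variable Approach

### *3.1. Estimating Equations and Exponential Polynomials*

Let $V=\operatorname{span}\{1,v_1,\dots,v_k\}$ and $(\tau_sg)(u)=g(u+s)$. Define

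$$\mathcal C_\theta=\bigcap_{m\in\mathcal M}\tau_{\beta_m m}V,\qquad \mathcal S_\theta=\operatorname{span}\{\tau_{\gamma_\theta(w)}g:\ g\in\mathcal C_\theta,\ w\in\operatorname{supp}\pi\}.$$

For $g\in\mathcal C_\theta$, write $g=\tau_{\beta_mm}\{a_0(m)+a(m)^{\intercal}v\}$ with continuous coefficients, and set $\rho_g=a_0(M)+a(M)^{\intercal}h(Y)$. Then

$$\mathbb E(\rho_g\mid W,U,M)=g(U+\gamma_\theta(W)),$$

which does not involve $M$. Averaging over $U$ gives the estimating equations

$$\mathbb E(\rho_g\mid W)=L(\tau_{\gamma_\theta(W)}g)\ \text{ a.s. for all }g\in\mathcal C_\theta,\ \text{ for some linear functional }L\text{ on }\mathcal S_\theta. \tag{3}$$

For the log link, $\mathcal C_\theta=\operatorname{span}\{1,e^u\}$, and (3) reads $\mathbb E(Ye^{-\beta_mM}\mid W)=\exp(\beta_0+\beta_zZ+\beta_x\mathbf X)$. This is the restriction behind the equations of Guo et al. (2018). For the identity link, (3) is the linear IV restriction.

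An *exponential polynomial* is a finite sum of terms $p(u)\exp(\kappa^{\intercal}u)$, with $p$ a polynomial and $\kappa\in\mathbb C^d$. We call $\theta$ *stable* if the dimensions of $\mathcal C_{\tilde\theta}$ and $\mathcal S_{\tilde\theta}$ are finite and constant for $\tilde\theta$ near $\theta$.

THEOREM 1. *(a) Outside a closed set of Lebesgue measure zero, $\theta$ is stable and $\mathcal C_\theta$ consists of exponential polynomials.*

*(b) At a regular law with stable parameter $\theta$, there is a neighborhood of $\theta$ in which $\tilde\theta\in\Theta_I$ if and only if (3) holds at $\tilde\theta$.*

*(c) If $\mathcal C_\theta$ contains only constants, then at every regular law $\Theta_I$ contains a neighborhood of $\theta$. The alternative latent laws can be chosen to keep the distribution of $U$. They change $f_w$ only on $K$, by an amount that tends uniformly to zero as $\tilde\theta\to\theta$.*

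Part (b) says that (3) is locally complete: no further equality or inequality in the data restricts the parameter. Part (c) shows that when (3) is empty, knowing the distribution of the confounder does not restore identification. Nor does any assumption that survives uniformly small changes in $f_w$ on $K$.

COROLLARY 1. *In each of the following cases, $\mathcal C_\theta$ contains only constants for almost every $\beta_m$, so that no coefficient is identified at any regular law.*

*(a) A mean model in which $F(u)$ is neither $a+bu$ nor $a+be^{\kappa u}$.*

*(b) A model in which each $v_j$ has finite limits at both ends of every line.*

Case (b) includes logit, probit and complementary log-log models for binary, binomial and ordinal outcomes, as well as the multinomial logit model. In the two exceptional families of case (a), equations (3) identify $\theta$ locally under their usual rank condition.

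### *3.2. Natural Effects*

An average effect can be identified even when the coefficients are not, so $\psi$ needs its own argument.

THEOREM 2. *(a) If all translates of $F$ lie in $V$, then $\psi$ is determined by $\beta_z$ and the observed law.*

*(b) Fix $\beta_m$ such that $\mathcal C_\theta$ contains only constants. For almost every $\beta_z$, and then almost every $\beta_x$, the following holds at every regular law: among latent laws with the same $\theta$ and the same observed law, $\psi$ takes all values in an open interval.*

*For binary and binomial logistic models, the conclusion of (b) holds whenever $\beta_z\ne0$ and $\beta_m m$ is not constant on $\mathcal M$.*

For the log link, part (a) gives $\psi=e^{\beta_z}\mathbb E(Y\mid Z=0)$ for any type of mediator. In the models of Corollary 1, natural effects are generically unidentified even when every coefficient is known.

### *3.3. Zero-Inflated and Hurdle Outcomes*

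Now let $U=(U_1,U_2)$, with one linear predictor $\eta^{(j)}$ and one coefficient vector $\theta^{(j)}$ for each of two parts. Given $(W,U,M)$, a subject is susceptible with probability $F_1(U_1+\eta^{(1)})$, where $F_1$ is an analytic, strictly increasing distribution function. A susceptible subject has outcome law $p(\cdot\mid U_2+\eta^{(2)})$, and the others have $Y=0$.

The family $p$ is arbitrary, so zero-inflated Poisson, zero-inflated negative binomial and hurdle models are included. Here $\Theta_I$ refers to the full likelihood. With $f_2$ the density of $U_2$, we replace (R1) and (R2) by:

(R3) For some interval $K$ and constants $c,C>0$, we have $f_w(m,u)\ge cf_2(u_2)$ when $u_1\in K$, and $\int f_w(m,u)\,du_1\le Cf_2(u_2)$. Moreover $f_w(m,u_1,u_2+t)\le e^{C|t|}f_w(m,u_1,u_2)$ for all $t$.

The last condition allows logistic, Laplace and Student tails for $U_2$, but not normal tails.

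THEOREM 3. *Assume (R3), and suppose that $\beta_m^{(1)}m$ is not constant on $\mathcal M$. Then $\Theta_I$ contains a neighborhood of $(\theta^{(1)},\theta^{(2)})$. If in addition $F_1$ is logistic, $p(\cdot\mid s)$ has mean $e^s$ and $\mathbb Ee^{U_2}<\infty$, then $\psi$ is not identified.*

So a logistic zero part also removes identification of the log-linear count part. The Neyman Type A model of Guo et al. (2018) escapes because its overall mean is log-linear.

## 4. Bounded Count Outcomes

Dental indices count affected teeth out of a fixed number. Suppose that

$$Y\mid W,U,M\sim\text{Binomial}\big(N,\ \operatorname{expit}\{U+\eta_\theta(W,M)\}\big). \tag{4}$$

Point identification fails for every $N$. We now hold the law of $(W,U,M)$ fixed and measure the failure as $N$ grows.

### *4.1. Approximate Estimating Equations*

Code successes as $+1$ and failures as $-1$. The average product of $j$ distinct signs is

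$$e_j(y)=\binom Nj^{-1}\sum_i(-1)^{j-i}\binom yi\binom{N-y}{j-i}.$$

For real $s$, put $b=\tanh(s/2)$ and

$$\rho_N(y,s)=-b+(1-b^2)\sum_{j=1}^Nb^{j-1}e_j(y).$$

Let $\iota(W)$ be a bounded vector of instruments, such as $(Z,\mathbf X,Z\mathbf X)$. From $n$ independent subjects, let $\hat\Psi(\tilde\theta)$ be the sample covariance of $\iota(W)$ and $\rho_N\{Y,\eta_{\tilde\theta}(W,M)\}$. Let $\hat\theta$ minimize $|\hat\Psi|$ over a compact set $\Theta$ that has $\theta$ in its interior. Let $\hat\psi$ be the control-arm average of $N\{1+\rho_N(Y,-\hat\beta_z)\}/2$.

We use the usual identification condition for estimating equations:

(I) The function $\Psi(\tilde\theta)=\operatorname{cov}[\iota(W),\tanh\{(U+\eta_\theta(W,M)-\eta_{\tilde\theta}(W,M))/2\}]$ vanishes on $\Theta$ only at $\theta$, where its derivative has full column rank.

For scalar $X$ and $M$ and $\iota=(Z,X,ZX)$, the rank condition is instrument relevance. It says that $ZX$ has a nonzero coefficient in the linear regression of $M\operatorname{sech}^2(U/2)$ on $(1,Z,X,ZX)$. The rank condition implies (I) when $\Theta$ is small enough.

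Let $\varrho<1$ be the supremum of $\tanh(|s|/2)$ over all values $s=\eta_{\tilde\theta}(w,m)$ and $s=\tilde\beta_z$ with $\tilde\theta\in\Theta$.

THEOREM 4. *Under (4) and (I), every $\tilde\theta\in\Theta_I\cap\Theta$ satisfies $|\tilde\theta-\theta|\le C\varrho^N$, with $C$ independent of $N$. Uniformly in $N$,*

$$|\hat\theta-\theta|+|\hat\psi-\psi|/N=O_p(n^{-1/2}+\varrho^N).$$

### *4.2. The Exact Rate*

Let $M\in\{0,1\}$ and $q_w(u)=P(M=1\mid W=w,U=u)$. For two values $w,w^*$ with $\gamma_\theta(w)=\gamma_\theta(w^*)$, define the instrument strength

$$\kappa(w,w^*)=\frac{\int\omega_w\,(q_w-q_{w^*})\,du}{\int\omega_w\,du},\qquad \omega_w(u)=f(u)\operatorname{sech}^2\frac{u+\gamma_\theta(w)+\beta_m/2}{2}.$$

We consider two designs.

(D1) *An excluded instrument.* Two atoms $w,w^*$ of $W$ differ only in $A$, and $\kappa(w,w^*)\neq0$.

(D2) *A treatment-by-covariate instrument.* Here $W=(Z,X)$, the support of $X$ is an interval, $\beta_x\ne0$, and $q_{(z,x)}(u)$ is continuous in $x$. The function $x\mapsto\kappa\{(1,x),(0,x+\beta_z/\beta_x)\}$ takes at least two values at points where both covariate values are interior.

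THEOREM 5. *Assume (4) with a binary mediator and $\beta_m\ne0$. Suppose that $f_w(m,u)$ is bounded away from zero on each compact set of $u$, uniformly in $(w,m)$. Put $r=\tanh(|\beta_m|/8)$.*

*(a) In any design, for each $0<r_0<r$ and all large $N$, the set $\Theta_I$ contains the ball of radius $r_0^{2N}$ about $\theta$.*

*(b) Assume also (I) and either (D1) or (D2). Let $d_N$ be the diameter of $\{\tilde\beta_m:\tilde\theta\in\Theta_I\cap\Theta\}$. Then $d_N\le C\sqrt N\,r^{2N}$, and hence*

$$\lim_{N\to\infty}d_N^{1/N}=\tanh^2(|\beta_m|/8).$$

The limit does not depend on the distribution of the confounder or the strength of the instrument. In geometric mean, each additional tooth divides the width by about 134 when the odds ratio is 2, and by about 13 when it is 10.

By part (a), two latent laws whose parameters differ by $r_0^{2N}$ produce identically distributed samples. No estimator can have root-$n$ error at both unless $N$ is at least of order $\log n$. Theorem 4 shows that this order suffices.

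## 5. Conclusion and discussion

Without a mediator model, exact identification in the class (1) rests on exponential polynomials. The linear and log-linear methods are therefore the only ones of their kind for a mean model. For bounded counts with a logit link, approximate equations recover the direct and indirect effects up to an exponentially small error. The negative results persist when interaction terms are added to (1) and the true interactions are zero, since the model only becomes larger.

The results have limits. Theorem 1 describes the identified set near the true value and does not exclude distant solutions of (3). It concerns finitely many moments; among likelihoods with infinite support we have treated only the two-part models of Theorem 3. Parametric mediator models, or a single confounder shared by both parts, are extra assumptions that may restore identification. Model (4) requires teeth to be independent and identically distributed given $(W,U,M)$. The exact exponent for the other coefficients, and for mediators with more than two values, remains open.

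## Supplementary Materials

Throughout, $\theta$ is the true value and $\tilde\theta$ is a candidate. The inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$ are those of $L^2(K)$. Analytic functions are identified with their restrictions to $K$. Put

$$V_{w,m}=\tau_{\eta_{\tilde\theta}(w,m)}V,\qquad \mathcal C_w=\bigcap_mV_{w,m}=\tau_{\gamma_{\tilde\theta}(w)}\mathcal C_{\tilde\theta},$$

and let $P_{w,m}$ and $\Pi_w$ be the orthogonal projections onto these spaces. The operator $P_{w,m}$ is continuous in $(\tilde\theta,w,m)$, also as a map into bounded functions.

We use the fact that a nonzero analytic function on a connected open set has a null zero set. In particular, the rank of an analytic matrix function is locally constant outside a closed null set.

### *S1. Three Lemmas*

LEMMA 1. *For $b$ outside a closed null subset of $\mathbb R^d$, the space $V\cap\tau_bV$ consists of exponential polynomials.*

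PROOF. Let $O$ be the set on which $\dim(V\cap\tau_bV)$ is minimal. This dimension is the nullity of the Gram matrix of a basis of $V$ together with its translate. That matrix is analytic in $b$. So $O$ is open with null complement, and $V\cap\tau_bV$ varies continuously on $O$.

Let $V_*$ be the span of the spaces $V\cap\tau_bV$ over $b\in O$, and choose $b_1,\dots,b_J\in O$ whose spaces already span $V_*$. For small $t$, the points $b_i-t$ lie in $O$, and by continuity their spaces still span $V_*$. Hence $V_*\subset\sum_i\tau_{b_i-t}V$, that is,

$$\tau_tV_*\subset\sum_i\tau_{b_i}V\quad\text{for all small }t.$$

The right side is a fixed finite-dimensional space. Differentiating in $t$ shows that it contains every partial derivative of every $g\in V_*$. So $g$ satisfies a nontrivial linear differential equation with constant coefficients in each coordinate, and is an exponential polynomial. ∎

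The last step is the classical description of finite-dimensional translation-invariant spaces (Anselone and Korevaar, 1964).

LEMMA 2. *Suppose that $\dim\mathcal C_{\tilde\theta}$ is constant near $\theta$. The following holds for all $\tilde\theta$ near $\theta$, with one constant $C$. Let $\ell_{w,m}$ be a measurable family of linear functionals on $V_{w,m}$ with norms at most $\epsilon$. Let $D$ be continuous on $K$ and satisfy*

$$\langle D,g\rangle=\int\ell_{w,m}(g)\,\mu(dm)\quad\text{for all }g\in\mathcal C_w\text{ and almost all }w. \tag{5}$$

*Then there is a function $\delta_w(m,u)$, vanishing for $u\notin K$ and linear in $(\ell,D)$, such that $|\delta|\le C(\epsilon+\sup|D|)$ and*

$$\int\delta_w(m,\cdot)\,\mu(dm)=D,\qquad\langle\delta_w(m,\cdot),g\rangle=\ell_{w,m}(g)\quad(g\in V_{w,m}). \tag{6}$$

PROOF. The operator $\bar P_w=\int P_{w,m}\,\mu(dm)$ is compact and self-adjoint, with $0\le\bar P_w\le I$. We have $\langle\phi,\bar P_w\phi\rangle=\|\phi\|^2$ exactly when $\phi\in V_{w,m}$ for almost all $m$, and then for all $m$ by continuity. So the eigenspace for the eigenvalue 1 is $\mathcal C_w$.

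The eigenvalues are continuous in $(\tilde\theta,w)$, and $\dim\mathcal C_w$ is constant. By compactness, the next eigenvalue is uniformly bounded away from 1. Thus $I-\bar P_w$ has a uniformly bounded inverse on $\mathcal C_w^\perp$, and $\Pi_w$ is continuous in $(\tilde\theta,w)$.

Let $a_{w,m}\in V_{w,m}$ represent $\ell_{w,m}$, and put $\bar a_w=\int a_{w,m}\,\mu(dm)$. By (5), $D-\bar a_w\perp\mathcal C_w$. Solve $(I-\bar P_w)\phi_w=D-\bar a_w$ in $\mathcal C_w^\perp$, and set

$$\delta_w(m,\cdot)=a_{w,m}+(I-P_{w,m})\phi_w .$$

Both identities in (6) follow. The uniform bound follows from the $L^2$ bound on $\phi_w$ and the identity $\phi_w=\bar P_w\phi_w+D-\bar a_w$. ∎

Now put $\Delta_{w,m}=\eta_\theta(w,m)-\eta_{\tilde\theta}(w,m)$ and consider the particular functionals

$$\ell_{w,m}(g)=\int\{g(u+\Delta_{w,m})-g(u)\}f_w(m,u)\,du,\qquad g\in V_{w,m}. \tag{7}$$

At a regular law, $f_w\le Cf$, and either $v$ or $U$ is bounded. By dominated convergence, the norms of these functionals tend to zero uniformly in $(w,m)$ as $\tilde\theta\to\theta$.

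LEMMA 3. *At a regular law, suppose that $\delta$ vanishes off $K$ and satisfies (6) for the functionals (7), with $D$ not depending on $w$. If $\sup|\delta|$ and $|\tilde\theta-\theta|$ are small enough, there is a latent law with parameter $\tilde\theta$ and density $\tilde f_w=f_w+\delta_w$ that has the true observed law. In a likelihood model it suffices that $\tilde f_w\ge0$.*

PROOF. The density $\tilde f_w$ is nonnegative by (R1). Its $U$-marginal $f+D$ does not depend on $w$. By (6) and (7),

$$\int\big(1,v(u+\eta_{\tilde\theta})\big)\tilde f_w(m,u)\,du=\int\big(1,v(u+\eta_\theta)\big)f_w(m,u)\,du. \tag{8}$$

In a likelihood model, (8) is equality of the observed laws.

Otherwise, use the affine independence in (R2) to define $\alpha_j(w,m,u)$ by

$$\sum_{j=0}^k\alpha_j\int(1,h)\,d\nu_j=\big(1,v(u+\eta_{\tilde\theta})\big)\tilde f_w-\big(1,v(u+\eta_\theta)\big)f_w .$$

Since $U$ is bounded, $|\alpha_j|\le C(|\delta|+|\tilde\theta-\theta|f_w)$. This is at most $cf_w$ when the perturbation is small. By (R2), the measure

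$$f_w(m,u)P(dy\mid w,u,m)+\sum_j\alpha_j\,\nu_j(dy)$$

is therefore nonnegative. It has mass $\tilde f_w(m,u)$, and its normalized mean of $h$ is $v(u+\eta_{\tilde\theta})$. By (8), $\int\alpha_j\,du=0$ for each $j$, so the observed law is unchanged. ∎

### *S2. Proofs of Theorem 1 and Corollary 1*

*Part (a).* Fix distinct $m_0,m_1\in\mathcal M$, and put $b=\beta_m(m_1-m_0)$. This is a surjective linear function of $\theta$, and $\mathcal C_\theta\subset\tau_{\beta_mm_0}(V\cap\tau_bV)$. Let $E$ be the finite-dimensional space spanned by all translates of the exponential polynomials in $V$. By Lemma 1, outside a closed null set, $\mathcal C_\theta$ and $\mathcal S_\theta$ lie in $E$.

Let $P_V$ be the projection onto $V$. The space $\tau_{-\beta_mm_0}\mathcal C_\theta$ is the null space of the following quadratic form on $V$:

$$g\mapsto\int\|(I-P_V)\tau_{\beta_m(m_0-m)}g\|^2\,\mu(dm). \tag{9}$$

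Its matrix is analytic in $\theta$. So outside a closed null set, $\mathcal C_\theta$ has locally constant dimension and a locally analytic basis $g_i$. There $\mathcal S_\theta$ is the range of the analytic matrix $\sum_i\int\tau_{\gamma_\theta(w)}g_i\otimes\tau_{\gamma_\theta(w)}g_i\,\pi(dw)$ on $E$. Its dimension is locally constant outside a further closed null set.

*Part (b).* If $\tilde\theta\in\Theta_I$, then (3) holds with $L$ equal to expectation over $U$ under the corresponding latent law. This is finite on $\mathcal S_{\tilde\theta}$: the function $\tau_{\gamma_{\tilde\theta}(w)}g$ is integrable for almost all $w$, and by continuity those $w$ already span $\mathcal S_{\tilde\theta}$.

Conversely, suppose that (3) holds at $\tilde\theta$. Compute its left side under the true law. For almost all $w$ and every $g\in\mathcal C_w$, this gives

$$L(g)=\iint g(u+\Delta_{w,m})f_w(m,u)\,du\,\mu(dm)=\int gf\,du+\int\ell_{w,m}(g)\,\mu(dm).$$

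Let $D\in\mathcal S_{\tilde\theta}$ represent the functional $g\mapsto L(g)-\int gf\,du$. Then (5) holds, and $\|\Pi_wD\|\le\epsilon$, where $\epsilon$ bounds the norms of (7).

The operator $\bar\Pi=\int\Pi_w\,\pi(dw)$ has range $\mathcal S_{\tilde\theta}$. It is continuous in $\tilde\theta$, and has constant finite rank by stability. Its nonzero eigenvalues are therefore bounded away from zero near $\theta$. Since $\langle D,\bar\Pi D\rangle\le\epsilon^2$, we obtain $\|D\|\le C\epsilon$.

Hence $D=\bar\Pi D_1$ with $\|D_1\|\le C\epsilon$. Because $\Pi_w=P_{w,m}\Pi_w$, the operator $\bar\Pi$ maps $L^2(K)$ boundedly into bounded functions, so $\sup|D|\le C\epsilon$. As $\epsilon\to0$ when $\tilde\theta\to\theta$, Lemmas 2 and 3 give $\tilde\theta\in\Theta_I$.

*Part (c).* The nullity of (9) is upper semicontinuous, so $\mathcal C_{\tilde\theta}$ consists of constants near $\theta$. Since $\ell_{w,m}(1)=0$, condition (5) holds with $D=0$. Apply Lemmas 2 and 3. ∎

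*Corollary 1(a).* The set $\{s:\tau_sV=V\}$ is a closed subgroup of $\mathbb R$. If it were all of $\mathbb R$, then $F'\in V$, and $F$ would have one of the two excluded forms. So the subgroup is countable. Since $\dim V=2$, the space $\mathcal C_\theta$ can contain a nonconstant function only if $\beta_m(m_1-m_0)$ lies in this subgroup.

*Corollary 1(b).* A bounded exponential polynomial on a line is a trigonometric polynomial. If it also has a limit, it is constant. So every exponential polynomial in $V$ is constant on every line, and Theorem 1(a) applies. ∎

### *S3. Proof of Theorem 2*

For (a), write $\tau_{\beta_z}F=a_0+a^{\intercal}v$. By (2), $\psi=\mathbb E\{a_0+a^{\intercal}h(Y)\mid Z=0\}$.

For (b), take $\tilde\theta=\theta$, so that the functionals (7) vanish. Put $T_m=\tau_{\beta_z+\beta_mm}F$ and $T_{w,m}=\tau_{\gamma_\theta(w)}T_m$. Let $\pi_0$ be the law of $W$ given $Z=0$.

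If a bounded $\delta$ satisfies (6) with $\ell=0$, then by Lemma 3 all small multiples of $\delta$ preserve the observed law. They change $\psi$ by the same multiples of

$$\iint\langle\delta_w(m,\cdot),T_{w,m}\rangle\,\mu(dm)\,\pi_0(dw). \tag{10}$$

It suffices to make (10) nonzero. Consider the condition

$$\text{some analytic }\phi\text{ satisfies }\ T_m-\phi\in\tau_{\beta_mm}V\ \text{ for all }m\in\mathcal M. \tag{11}$$

*Case 1: (11) fails.* In the treated arm put $\delta_w=0$. In the control arm solve

$$(I-\bar P_w)\phi_w=\int(I-P_{w,m})T_{w,m}\,\mu(dm).$$

The right side is orthogonal to $\mathcal C_w$, so a uniformly bounded solution exists as in Lemma 2. Put $\delta_w(m,\cdot)=(I-P_{w,m})(T_{w,m}-\phi_w)$. Then (6) holds with $\ell=0$ and $D=0$, and the inner integral in (10) equals $\int\|\delta_w(m,\cdot)\|^2\mu(dm)$.

If this were zero, then $T_{w,m}-\phi_w\in V_{w,m}$ for all $m$. The function $\phi_w$ would extend analytically, and its translate would satisfy (11). So (10) is positive.

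*Case 2: (11) holds.* The set of $\beta_z$ with $\tau_{\beta_z}F\in V$ is the zero set of an analytic function. It is not all of $\mathbb R^d$, since otherwise $F\in\mathcal C_\theta$. Exclude this null set. Then $\phi$ in (11) is nonconstant, and it does not depend on $\beta_x$.

Let $\bar\phi(u)=\mathbb E\phi(u+\beta_x\mathbf X)$, and let $D$ be $\bar\phi$ minus its average over $K$. The function $\beta_x\mapsto\|D\|^2$ is analytic and positive at zero, so it is positive almost everywhere. Apply Lemma 2 with this $D$ and $\ell=0$. By (6) and (11), the quantity (10) equals $\langle D,\bar\phi\rangle=\|D\|^2>0$.

*Logistic models.* The elements of $\tau_sV$ are rational functions of $e^u$ whose only possible pole, including at infinity, is at $-e^{-s}$. So $\mathcal C_\theta$ contains only constants when $\beta_mm_0\ne\beta_mm_1$. Condition (11) would imply

$$T_{m_1}-T_{m_0}\in\tau_{\beta_mm_0}V+\tau_{\beta_mm_1}V.$$

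Comparing poles gives $\{\beta_z+\beta_mm_0,\ \beta_z+\beta_mm_1\}=\{\beta_mm_0,\ \beta_mm_1\}$, which forces $\beta_z=0$. So Case 1 applies whenever $\beta_z\neq0$. ∎

### *S4. Proof of Theorem 3*

Take $V=\operatorname{span}\{1,F_1\}$, as functions of $u_1$. If $\tau_bF_1=a_1F_1+a_0$, the limits at $\pm\infty$ give $a_1=1$ and $a_0=0$. Strict monotonicity then gives $b=0$. So $\mathcal C_{\tilde\theta^{(1)}}$ contains only constants for $\tilde\theta$ near $\theta$.

Write $\tilde\eta^{(j)}$ for the candidate predictors. For each $u_2$, define $\ell_{w,m}(1)=0$ and

$$\begin{aligned}\ell_{w,m}\{F_1(\cdot+\tilde\eta^{(1)})\}={}&\int F_1(u_1+\eta^{(1)})f_w(m,u_1,u_2+\tilde\eta^{(2)}-\eta^{(2)})\,du_1\\&-\int F_1(u_1+\tilde\eta^{(1)})f_w(m,u_1,u_2)\,du_1 .\end{aligned}$$

By (R3) and the uniform continuity of $F_1$, these functionals have norms at most $\epsilon f_2(u_2)$, where $\epsilon\to0$ as $\tilde\theta\to\theta$. Lemma 2 with $D=0$ gives a perturbation with $|\delta|\le C\epsilon f_2(u_2)$. It is measurable in $u_2$ by linearity.

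For small $\epsilon$, the function $\tilde f_w=f_w+\delta_w$ is nonnegative. It preserves the law of $U$ and the law of $M$ given $W$. For every $s$ it satisfies

$$\int F_1(u_1+\tilde\eta^{(1)})\tilde f_w(m,u_1,s-\tilde\eta^{(2)})\,du_1=\int F_1(u_1+\eta^{(1)})f_w(m,u_1,s-\eta^{(2)})\,du_1 .$$

Thus susceptible subjects have the same total mass and the same distribution of the argument of $p$ under both latent laws. The observed laws agree.

Now consider $\psi$. If $\beta_z^{(1)}=0$, then $\psi=\exp(\beta_z^{(2)})\,\mathbb E(Y\mid Z=0)$, and we may vary $\beta_z^{(2)}$ alone within $\Theta_I$.

If $\beta_z^{(1)}\ne0$, use the construction of Case 1 in S3 with

$$T_m=\exp(\beta_m^{(2)}m)\,\tau_{\beta_z^{(1)}+\beta_m^{(1)}m}F_1 .$$

The positive factors do not affect the pole argument, so (11) fails. Multiply the resulting $\delta$ by $f_2(u_2)$. Small multiples of this perturbation preserve the observed law. They change $\psi$ at the positive rate

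$$\mathbb Ee^{U_2}\iint\exp(\beta_z^{(2)}+\beta_x^{(2)}\mathbf x)\,\|\delta_w(m,\cdot)\|^2\,\mu(dm)\,\pi_0(dw).\qquad∎$$

### *S5. Proof of Theorem 4*

If $Y\sim\text{Binomial}(N,\operatorname{expit}\lambda)$ and $t=\tanh(\lambda/2)$, then $\mathbb Ee_j(Y)=t^j$. With $b=\tanh(s/2)$,

$$\tanh\frac{\lambda-s}2=\frac{t-b}{1-bt}=-b+(1-b^2)\sum_{j\ge1}b^{j-1}t^j .$$

Therefore

$$\left|\mathbb E\rho_N(Y,s)-\tanh\{(\lambda-s)/2\}\right|\le2|b|^N. \tag{12}$$

Since $|e_j|\le1$, we have $|\rho_N|\le3$. Also, $\rho_N$ is Lipschitz in $s$ on compact sets, uniformly in $y$ and $N$.

Let $\Psi_N$ be the population version of $\hat\Psi$. By (12), $\sup_\Theta|\Psi_N-\Psi|\le C\varrho^N$. Condition (I) and compactness give $|\Psi(\tilde\theta)|\ge c|\tilde\theta-\theta|$ on $\Theta$.

If $\tilde\theta\in\Theta_I\cap\Theta$, apply (12) under its latent law, in which $U$ is independent of $W$. This gives $|\Psi_N(\tilde\theta)|\le C\varrho^N$, and the first claim follows.

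For a bounded class of functions that is Lipschitz in a parameter in a compact Euclidean set, the expected supremum of the empirical process is bounded by a constant. That constant depends only on the bound, the Lipschitz constant and the set (van der Vaart, 1998, Example 19.7 and Corollary 19.35). Hence $\sup_\Theta|\hat\Psi-\Psi|=O_p(n^{-1/2}+\varrho^N)$, uniformly in $N$. Since $|\hat\Psi(\hat\theta)|\le|\hat\Psi(\theta)|$, we get $c|\hat\theta-\theta|\le2\sup_\Theta|\hat\Psi-\Psi|$.

Finally, by (2) and (12), the control-arm mean of $\{1+\rho_N(Y,-\beta_z)\}/2$ is within $\varrho^N$ of $\psi/N$. The Lipschitz property and Chebyshev's inequality give the bound for $\hat\psi$. ∎

### *S6. Proof of Theorem 5*

Relabeling $M$ if necessary, assume $\beta_m>0$. Take $\mu$ uniform on $\{0,1\}$. For a candidate $\tilde\theta$ near $\theta$, put

$$a=\tanh(\tilde\beta_m/4),\qquad t(s)=\tanh\{(s+\tilde\beta_m/2)/2\},\qquad t_w(u)=t(u+\gamma_{\tilde\theta}(w)).$$

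The quantity $\tanh\{(s+\tilde\beta_mm)/2\}$ equals $(t-a)/(1-at)$ for $m=0$ and $(t+a)/(1+at)$ for $m=1$. The means of functions of a binomial variable are exactly the polynomials of degree at most $N$ in its success probability. Hence $V_{w,m}=\{g\circ t_w:g\in\mathcal R_m\}$, where

$$\mathcal R_0=\left\{\frac{p(t)}{(1-at)^N}:\deg p\le N\right\},\qquad\mathcal R_1=\left\{\frac{p(t)}{(1+at)^N}:\deg p\le N\right\}.$$

Both bounds measure how close these two spaces come to sharing a nonconstant function. We use the Bernstein–Walsh argument and Chebyshev rational functions (Borwein and Erdélyi, 1995), and derive what we need.

LEMMA 4. *Let $0<r_1<r$. There are $t_0<1$, a constant $C$ and a neighborhood of $\beta_m$ with the following property. For each $\tilde\beta_m$ in that neighborhood and each $N$, there are real kernels $Q_0,Q_1$, bounded by $Cr_1^{-2N}$, such that*

$$g_m'(t)=\int_{-t_0}^{t_0}Q_m(t,s)\{g_1(s)-g_0(s)\}\,ds$$

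*for all $g_0\in\mathcal R_0$, $g_1\in\mathcal R_1$, $|t|\le1$ and $m\in\{0,1\}$.*

PROOF. Map the complement of $[-t_0,t_0]$ in the Riemann sphere onto the unit disc by $z=t_0(\zeta+\zeta^{-1})/2$. Let $\pm\sigma$ be the images of $\pm1/a$, and put $B=(\zeta^2-\sigma^2)/(1-\sigma^2\zeta^2)$.

For $R=g_1-g_0$, the function $(1-\zeta^2)B^NR$ is holomorphic on the closed disc. On the unit circle, $|B|=1$ and $|1-\zeta^2|\,|d\zeta|=2\,|dz|/t_0$. Cauchy's formula therefore gives

$$R(z)=\int_{-t_0}^{t_0}Q(z,s)R(s)\,ds,\qquad|Q(z,s)|\le\frac{C}{(1-|\zeta|)^2\,|B|^N}, \tag{13}$$

with $Q$ not depending on $R$.

First take $t_0=1$ and $\tilde\beta_m=\beta_m$. Then $a=2r/(1+r^2)$, so $\sigma=r$. On the imaginary diameter, $|B|\ge r^2$. The same holds on a circle $|\zeta|=s_0$ with $s_0\in(r,1)$ close to 1.

Let $\Gamma_0$ and $\Gamma_1$ be the contours in the $z$-plane corresponding to the boundaries of the right and left halves of the disc $|\zeta|<s_0$. They enclose $1/a$ and $-1/a$ respectively, and reach infinity along the imaginary axis. They are compact in the sphere and disjoint from $[-1,1]$.

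Keep these contours fixed. By continuity, for $t_0$ near 1 and $\tilde\beta_m$ near $\beta_m$, they still enclose the poles, and on them $|B|\ge r_1^2$ and $|\zeta|$ is bounded away from 1. The residue theorem gives

$$g_m'(t)=\pm\frac1{2\pi i}\int_{\Gamma_m}\frac{R(z)}{(z-t)^2}\,dz,$$

with a sign depending only on $m$ and the orientation. The integral $\int_{\Gamma_m}|z-t|^{-2}|dz|$ is bounded for $|t|\le1$. Insert (13) and take real parts. ∎

*Part (a).* Choose $r_1\in(r_0,r)$. In (7), write each difference of values of $g_m$ as an integral of $g_m'$, and apply Lemma 4. This gives

$$\ell_{w,0}(g_0\circ t_w)+\ell_{w,1}(g_1\circ t_w)=\int_{-t_0}^{t_0}\lambda_w(s)\{g_1(s)-g_0(s)\}\,ds,$$

where $\lambda_w$ is measurable in $(w,s)$ and $|\lambda_w|\le Cr_1^{-2N}|\tilde\theta-\theta|$. Define

$$\delta_w(1,u)=-\delta_w(0,u)=\lambda_w(t_w(u))\,t_w'(u)\,1\{|t_w(u)|\le t_0\}.$$

Taking $g_0=0$ and then $g_1=0$ verifies (6) with $D=0$. The support of $\delta$ lies in a fixed compact set. If $|\tilde\theta-\theta|\le r_0^{2N}$, then $\sup|\delta|\le C(r_0/r_1)^{2N}\to0$. So $f_w+\delta_w\ge0$ for large $N$, and Lemma 3 applies.

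*Part (b).* Take any sequence $\tilde\theta=\tilde\theta_N\in\Theta_I\cap\Theta$. By Theorem 4, $|\tilde\theta-\theta|\le C\varrho^N$.

*Step 1: two nearly equal functions.* Let $T_N$ now denote the Chebyshev polynomial, and put

$$R(t)=T_N\!\left(1-\frac{2(1-a^2)t^2}{1-a^2t^2}\right).$$

Then $|R|\le1$ on $[-1,1]$. Since $R$ is even, partial fractions give $R(t)=G(t)+G(-t)$ with $G\in\mathcal R_1$. Put $g_1=G$ and $g_0(t)=-G(-t)\in\mathcal R_0$.

Define $G_+$ by $G_+(0)=G(0)$ and $G_+'(t)=G'(|t|)$. For $t\ge0$, the differences $g_1-G_+$ and $g_0-G_+$ are $0$ and $-R(t)$. For $t<0$, they are $R(t)-R(0)$ and $-R(0)$. Hence

$$|g_m-G_+|\le2\quad\text{on }[-1,1]. \tag{14}$$

*Step 2: their slope.* For $y\ge0$,

$$\Lambda(y):=R(iy)=\cosh\{2N\chi(y)\},\qquad\chi(y)=\operatorname{arsinh}\frac{y\sqrt{1-a^2}}{\sqrt{1+a^2y^2}} .$$

The function $\chi$ is strictly increasing, with $\chi'\le1$ and limit $\chi(\infty)=\log\coth(\tilde\beta_m/8)$. Moreover $\chi(\infty)-\chi(y)\le Cy^{-2}$.

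For $t>0$, the residue theorem in the left half-plane, followed by integration by parts, gives

$$G'(t)=-\frac1{2\pi}\int_{-\infty}^\infty\frac{R(iy)}{(iy-t)^2}\,dy=\frac1\pi\int_0^\infty\frac{y\,\Lambda'(y)}{y^2+t^2}\,dy .$$

The last formula extends to $t=0$ by continuity. So $G'$ is positive and decreasing on $[0,1]$. Restricting the integral to $[1,\sqrt N]$ and using $|\tilde\beta_m-\beta_m|\le C\varrho^N$, we obtain for large $N$

$$G'(1)\ge\frac{\Lambda(\sqrt N)-\Lambda(1)}{2\pi\sqrt N}\ge c\,N^{-1/2}r^{-2N}. \tag{15}$$

Since $\chi(y)\le y$ and $\sinh x\le x\cosh x$, we have $\Lambda'(y)\le4N^2y\Lambda(y)$. Splitting the integral at any fixed $y_0$ gives

$$G'(0)\le(1+y_0^{-2})\,G'(1)+4N^2y_0\Lambda(y_0).$$

The last term is $o\{G'(1)\}$ by (15), because $\chi(y_0)<\chi(\infty)$. As $y_0$ is arbitrary, $G'(0)/G'(1)\to1$. Put $H(s)=G_+(t(s))$. Uniformly in $s$,

$$H'(s)=\tfrac12G'(1)\{1+o(1)\}\operatorname{sech}^2\{(s+\tilde\beta_m/2)/2\}. \tag{16}$$

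*Step 3: an approximate estimating equation.* Choose $\rho(Y,M)$ whose conditional mean under $\tilde\theta$ is $g_M(t_W(U))$. Put $\Delta=\beta_m-\tilde\beta_m$. By (14), under the true law $\mathbb E(\rho\mid W=w)$ is within 2 of

$$J(w)=\int f(u)\Big[H(u+\gamma_\theta(w))+q_w(u)\big\{H(u+\gamma_\theta(w)+\Delta)-H(u+\gamma_\theta(w))\big\}\Big]du .$$

Under the latent law with parameter $\tilde\theta$, the same conditional mean is within 2 of $\tilde{\mathbb E}H(U+\gamma_{\tilde\theta}(w))$. These statements hold for almost all $w$. So the two approximations differ by at most 4 at every atom, and under (D2) at every $w$ by continuity. Consequently, at such points,

$$|J(w)-J(w^*)|\le8\quad\text{whenever }\gamma_{\tilde\theta}(w)=\gamma_{\tilde\theta}(w^*). \tag{17}$$

Under (D1), equation (16) gives

$$J(w)-J(w^*)=\tfrac12G'(1)\Big(\int\omega_w\,du\Big)\{\kappa(w,w^*)+o(1)\}\,\Delta .$$

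So (17) implies $|\Delta|\le C/G'(1)$.

Under (D2), take $w=(1,x)$ and $w^*=(0,x+\tilde\beta_z/\tilde\beta_x)$, so that (17) applies. The difference $\Delta_0=\gamma_\theta(w)-\gamma_\theta(w^*)$ does not depend on $x$ and tends to zero. Write $\kappa(x)$ for the function in (D2). By (16) and dominated convergence,

$$J(w)-J(w^*)=\tfrac12G'(1)\Big(\int\omega_w\,du\Big)\{\Delta_0+\kappa(x)\Delta+o(|\Delta_0|+|\Delta|)\}.$$

Using two values of $x$ with different $\kappa(x)$ in (17) gives $|\Delta_0|+|\Delta|\le C/G'(1)$.

In both designs, (15) yields $|\Delta|\le C\sqrt N\,r^{2N}$. The sequence $\tilde\theta_N$ was arbitrary, so the bound on $d_N$ follows. Part (a) gives the matching lower limit. ∎
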